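# The optimal constant in the Ax–Sen–Tate inequality over every Henselian field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let K be a Henselian valued field of mixed characteristic (0,p). Ax proved in 1970 that an algebraic element whose conjugates agree to precision ρ is approximated by an element of K to precision ρ − p·v(p)/(p−1)². He asked for the optimal constant. Le Borgne showed that it is 1/(p−1) for complete discretely valued fields with perfect residue field. We answer the question for all K, allowing arbitrary rank, residue field and defect. The inequality always holds with the constant 1/(p−1). This constant is optimal for K unless K is semitame, in which case the optimal constant is 0. In rank one, the semitame fields are those with perfectoid completion. We also determine the optimal constant for approximation by elements of any bounded degree.

## 1. Introduction

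Throughout, (K,v) is a Henselian valued field of characteristic 0 and residue characteristic p>0. Its rank is arbitrary. We also write v for the unique extension to an algebraic closure $\bar K$. This extension is invariant under $G_K=\operatorname{Gal}(\bar K/K)$, and its value group Γ is divisible. Put

$$\kappa=\frac{v(p)}{p-1},\qquad \deg\beta=[K(\beta):K],\qquad \Delta(\theta)=\min_{\sigma\in G_K}v(\sigma\theta-\theta).$$

Every a∈K satisfies v(θ−a) ≤ Δ(θ). The problem is how close one can come to equality.

For d≥1, let $c_d(K)$ be the infimum of the rational numbers c≥0 with the following property: for every $\theta\in\bar K\setminus K$ there is $\beta\in\bar K$ with

$$\deg\beta\le d\quad\text{and}\quad v(\theta-\beta)\ge\Delta(\theta)-c\,v(p).$$

### Previous results

- Ax [Ax] proved that $c_1(K)\le p/(p-1)^2$ for every K. This estimate underlies his proof of the Ax–Sen–Tate theorem. He asked whether the constant is optimal, and observed that a universal constant must be at least 1/(p−1). See also the introduction of [LB].
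- Suppose that K is complete and discretely valued, with perfect residue field. Sen [Sen, Theorem 3] showed that $H^1(G_K,\mathcal O_{\bar K})$ is killed by every element of K of value at least κ. Le Borgne [LB, Théorème 1.7] proved that $c_1(K)=1/(p-1)$. He also obtained approximations with loss $\kappa/p^k$ in $K(\varpi^{1/p^k})$, where ϖ is a uniformizer. His proof uses higher ramification theory in this Kummer tower.
- For perfectoid K one has $c_1(K)=0$, because trace maps are almost surjective [Ta, CG, GR]. Khanduja [Kh] showed that approximation with no loss at all characterizes tame fields.
- For large classes of rank-one fields, He [He] computes the Galois cohomology of the completed algebraic closure. His main integral comparison theorem is stated up to a bounded power of p.

To my knowledge, p/(p−1)² has remained the best bound valid for all Henselian fields, and even for all complete fields of rank one. Le Borgne's theorem does not cover, for example, the completion of $\mathbb Q_p(x)$ for the Gauss norm.

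### New results

**Theorem A.** *Let $\theta\in\bar K$ and ρ∈Γ satisfy v(σθ−θ) ≥ ρ for all $\sigma\in G_K$. For every k≥0 there is $\beta\in\bar K$ with*

$$\deg\beta\le p^k,\qquad v(\theta-\beta)\ \ge\ \rho-\frac{v(p)}{p^k(p-1)}.$$

*In particular, some a∈K satisfies v(θ−a) ≥ ρ − v(p)/(p−1).*

In rank one, the theorem also holds for elements x of the completion of $\bar K$: apply it to an algebraic θ with v(x−θ) ≥ ρ.

Following Kuhlmann and Rzepka [KR], call K *semitame* if its value group is p-divisible and Frobenius is surjective on $\mathcal O_K/p\mathcal O_K$. In rank one this means that the completion of K is perfectoid [Sch, Definition 3.1 and Lemma 3.2].

**Theorem B.** *If $p^k\le d<p^{k+1}$, then*

$$c_d(K)=\begin{cases}0&\text{if }K\text{ is semitame},\\[2pt] \dfrac1{p^k(p-1)}&\text{otherwise.}\end{cases}$$

This answers Ax's question for each individual field. In particular, any improvement on the constant 1/(p−1) forces a complete rank-one field to be perfectoid.

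Section 5 gives three consequences: a bound for Okutsu sequences, a matrix version of Theorem A whose constant is independent of the dimension, and an extension of Sen's theorem to Henselian valuation rings and to regular rings.

### Method

The last step in the proof of Theorem A compares weights and distances, as in Nart [Na]. For a monic nonconstant P∈K[X], define

$$w(P)=\frac{v(P(\theta))}{\deg P},\qquad \operatorname{dist}(P)=\max_{P(\beta)=0}v(\theta-\beta).$$

Nart shows that maximizing the distance in bounded degree is equivalent to maximizing the weight, over any Henselian field and even in the presence of defect [Na, Proposition 2.7 and Theorem 3.4]. So nothing is lost by looking for polynomials of large weight instead of approximating elements. The direction needed in our proof is the elementary inequality

$$w(P)\le \operatorname{dist}(P),\tag{1}$$

which holds because w(P) is the average of the values v(θ−β).

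The advantage of weights is that a lower bound on v(P(θ)) is a linear condition on P. All degrees can therefore be treated together in one generating series $g(\lambda)e^{X\lambda}$ with $g\in K[[\lambda]]$. We find g by trivializing the multiplicative cocycle $\sigma\mapsto e^{(\sigma\theta-\theta)\lambda}$ integrally. The classical sum from the proof of Hilbert's Theorem 90 gives a trivialization that may have zeros, and Weierstrass preparation removes them. We do this over a Noetherian subring of the valuation ring, so rank and defect play no role.

## 2. An equivariant preparation lemma

We use the Weierstrass preparation theorem in the following form [Bo, VII §3.8]. Let R be a complete Noetherian local ring, and let $f\in R[[T]]$ have its first unit coefficient in degree h. Then there is a unique factorization f=WQ in which Q is a unit of $R[[T]]$ and W is *distinguished* of degree h. Distinguished means that W is a monic polynomial whose lower coefficients lie in the maximal ideal.

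**Lemma 1.** *Let a finite group G act on a Noetherian local ring R. Assume that R is finite over a Noetherian local subring $A\subseteq R^G$. Let $\varepsilon_\sigma\in R^\times$ satisfy $\varepsilon_{\sigma\tau}=\varepsilon_\sigma\,\sigma(\varepsilon_\tau)$, and let G act on $R[[T]]$ by*

$$\sigma\Big(\sum r_nT^n\Big)=\sum\sigma(r_n)\,\varepsilon_\sigma^n\,T^n.\tag{2}$$

*Suppose that $f\in R[[T]]$ has a unit coefficient and that, for every σ∈G,*

$$\sigma f=\xi_\sigma E_\sigma f,\qquad \xi_\sigma\in R^\times,\quad E_\sigma\in1+TR[[T]].$$

*Then for every N≥1 there is V∈1+TR[T] such that*

$$\sigma V\equiv E_\sigma V\pmod{T^{N+1}}\qquad\text{for all }\sigma\in G.$$

*Proof.* Since R is local and finite over A, its completion is $\hat R=R\otimes_A\hat A$. The group G acts on $\hat R$ through the first factor, and on $\hat R[[T]]$ by (2).

Write f=WQ in $\hat R[[T]]$, with W distinguished of degree h and Q a unit. Then

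$$(\varepsilon_\sigma^{-h}\,\sigma W)\cdot(\varepsilon_\sigma^{h}\,\sigma Q)=\sigma f=W\cdot(\xi_\sigma E_\sigma Q).$$

The polynomial $\varepsilon_\sigma^{-h}\sigma W$ is distinguished of degree h. Uniqueness of the factorization therefore gives

$$\varepsilon_\sigma^h\,\sigma Q=\xi_\sigma E_\sigma Q.$$

Divide each side by its constant term. The series $\hat V=Q/Q(0)\in1+T\hat R[[T]]$ then satisfies $\sigma\hat V=E_\sigma\hat V$.

It remains to descend from $\hat R$ to R. Let $M=TR[T]/T^{N+1}R[T]$, and consider the A-linear map

$$\Phi:M\longrightarrow\prod_{\sigma\in G}M,\qquad Y\longmapsto(\sigma Y-E_\sigma Y)_\sigma .$$

The required congruences for V=1+Y say exactly that Φ(Y)=e, where $e=(E_\sigma-1)_\sigma$. The truncation of $\hat V-1$ solves this equation in $M\otimes_A\hat A$. So the class of e vanishes in $(\operatorname{coker}\Phi)\otimes_A\hat A$. Since $\hat A$ is faithfully flat over A, the class already vanishes in coker Φ. ∎

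## 3. Polynomials of large weight and the proof of Theorem A

Let s(n) be the sum of the base-p digits of n. Legendre's formula reads

$$v(n!)=(n-s(n))\,\kappa.\tag{3}$$

**Proposition 2.** *Under the hypotheses of Theorem A, for every N≥1 there is a monic P∈K[X] of degree N with*

$$v(P(\theta))\ \ge\ N\rho-s(N)\,\kappa .$$

*Proof.* Choose $\pi,t\in\bar K$ with $\pi^{p-1}=p$ and v(t)=ρ−κ. Then v(πt)=ρ. Let L/K be a finite Galois extension containing θ, π and t, and let G be its Galois group.

Let G act on $L[[\lambda]]$ through the coefficients, fixing λ. Put T=tλ and $\varepsilon_\sigma=\sigma(t)/t$. Then $L[[\lambda]]=L[[T]]$, each $\varepsilon_\sigma$ has value 0, and the action is given by (2). All exponentials below are formal power series.

**Step 1: an integral cocycle.** For σ∈G put

$$u_\sigma=\frac{\sigma\theta-\theta}{\pi t}\in\mathcal O_L,\qquad E_\sigma=e^{(\sigma\theta-\theta)\lambda}=e^{\pi u_\sigma T}.$$

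Let $S=\mathbb Z_{(p)}[\pi,\,u_\sigma:\sigma\in G]$. This is a Noetherian subring of $\mathcal O_L$. By (3),

$$\frac{\pi^n}{n!}=\pi^{s(n)}\,\frac{p^{(n-s(n))/(p-1)}}{n!}\in\mathbb Z_{(p)}[\pi].$$

Hence $E_\sigma$ and $E_\sigma^{-1}$ lie in $1+TS[[T]]$. Define

$$Z=\sum_{\tau\in G}E_\tau^{-1}=e^{\theta\lambda}\sum_{\tau\in G}e^{-\tau(\theta)\lambda}.$$

The last sum is G-invariant, so

$$\sigma Z=E_\sigma Z.\tag{4}$$

Write $Z=\sum z_nT^n$, with $z_n\in S$. Note that $z_0=|G|\ne0$.

**Step 2: normalization.** Since S is Noetherian, the ideal of S generated by all the $z_n$ is generated by $z_0,\dots,z_m$ for some m. Let z be an element of least value among $z_0,\dots,z_m$. Then z≠0. Put

$$f=Z/z,\qquad \xi_\sigma=z/\sigma(z).$$

Each $\xi_\sigma$ has value 0, and (4) gives $\sigma f=\xi_\sigma E_\sigma f$. One coefficient of f equals 1, and all its coefficients lie in the ring

$$S[z_0/z,\dots,z_m/z]\subseteq\mathcal O_L.$$

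**Step 3: a Noetherian local ring.** Let $R_0$ be the $\mathbb Z_{(p)}$-algebra generated by all G-conjugates of the finitely many elements

$$\pi,\qquad u_\sigma,\ \varepsilon_\sigma,\ \xi_\sigma\ \ (\sigma\in G),\qquad z_i/z\ \ (0\le i\le m).$$

Since v is G-invariant, $R_0\subseteq\mathcal O_L$, and the prime ideal $\mathfrak p=\{x\in R_0:v(x)>0\}$ is G-stable.

By Noether's finiteness theorem [Bo, V §1.9], $A_0=R_0^G$ is a finitely generated $\mathbb Z_{(p)}$-algebra and $R_0$ is finite over $A_0$. Put

$$\mathfrak q=\mathfrak p\cap A_0,\qquad A=(A_0)_{\mathfrak q},\qquad R=(R_0)_{\mathfrak p}\subseteq\mathcal O_L.$$

Every $x\in R_0\setminus\mathfrak p$ divides the element $\prod_\sigma\sigma(x)$ of $A_0\setminus\mathfrak q$. Hence $R=R_0\otimes_{A_0}A$, and R is finite over A. The elements $\varepsilon_\sigma$ and $\xi_\sigma$ have value 0, so they are units of R.

All hypotheses of Lemma 1 now hold. We obtain a polynomial

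$$V=1+V_1T+\dots+V_NT^N,\qquad V_i\in\mathcal O_L,$$

with $\sigma V\equiv E_\sigma V \pmod{\lambda^{N+1}}$ for all σ∈G.

**Step 4: the polynomial.** Modulo $\lambda^{N+1}$ we have

$$\sigma(Ve^{-\theta\lambda})\equiv E_\sigma Ve^{-\sigma(\theta)\lambda}=Ve^{-\theta\lambda}.$$

Therefore $Ve^{-\theta\lambda}\equiv\sum_{j=0}^Ng_j\lambda^j$, with $g_j\in K$ and $g_0=1$. Define

$$P(X)=\sum_{j=0}^N\frac{N!}{(N-j)!}\,g_j\,X^{N-j}.$$

This polynomial lies in K[X] and is monic of degree N. Comparing the coefficients of $\lambda^N$ in $V\equiv e^{\theta\lambda}\sum g_j\lambda^j$ gives

$$P(\theta)=N!\,t^N\,V_N.$$

Since $v(V_N)\ge0$, formula (3) yields

$$v(P(\theta))\ge (N-s(N))\kappa+N(\rho-\kappa)=N\rho-s(N)\kappa.\qquad∎$$

**Proof of Theorem A.** Take $N=p^k$ in Proposition 2. Then s(N)=1, so $w(P)\ge\rho-\kappa/p^k$. By (1), some root β of P satisfies $v(\theta-\beta)\ge\rho-\kappa/p^k$. Its degree is at most $p^k$. ∎

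## 4. Proof of Theorem B

For γ∈Γ with γ>0, let

$$U(\gamma)=\{u\in K:v(u-1)\ge\gamma\}.$$

This is a subgroup of $\mathcal O_K^\times$. We write $K^{\times q}$ for the group of q-th powers in $K^\times$.

If q is a power of p, $x\in\bar K$ and 0<γ≤v(p), then

$$v(x^q-1)\ge\gamma\ \Longrightarrow\ v(x-1)\ge\gamma/q.\tag{5}$$

Indeed, x is then a unit, and $(x-1)^q\equiv x^q-1$ modulo $p\mathcal O_{\bar K}$.

**Lemma 3.** *The following are equivalent.*

1. *K is semitame.*
2. $K^\times=K^{\times p}\,U(v(p))$.
3. *$K^\times=K^{\times p}\,U(\eta\,v(p))$ for some rational η∈(0,1].*

*Proof.* (1)⇒(2). The value group is p-divisible, so every element of $K^\times$ is a p-th power times a unit. Every unit is congruent modulo p to the p-th power of a unit.

(2)⇒(1). The value group is clearly p-divisible. If $0\ne a\in\mathcal O_K$ and $a=b^pu$ with u∈U(v(p)), then $b\in\mathcal O_K$ and $a\equiv b^p \pmod p$.

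(2)⇒(3) is trivial.

(3)⇒(2). Let 1+x∈U(γ) with x≠0. Write $x=c^p(1+y)$ with v(y) ≥ ηv(p). Then $v(c^p)\ge\gamma$, the element 1+c is a unit, and

$$(1+x)-(1+c)^p\equiv c^py\pmod{p\mathcal O_K}.$$

It follows that

$$U(\gamma)\subseteq K^{\times p}\,U\big(\min\{\gamma+\eta v(p),\,v(p)\}\big).$$

Start from γ=ηv(p) and apply this inclusion finitely many times. ∎

### The case where K is not semitame

Theorem A gives $c_d(K)\le 1/(p^k(p-1))$. We prove the reverse inequality.

Put $q=p^{k+1}$, so that d<q, and fix a rational η∈(0,1]. By Lemma 3 there is $a\in K^\times$ outside the subgroup

$$H=K^{\times p}\,U(\eta v(p)/q).$$

Choose θ with $\theta^q=a$. Then θ∉K. Every conjugate of θ has the form ζθ with $\zeta^q=1$, and $v(\zeta-1)\ge\kappa/p^k$. Hence

$$\Delta(\theta)\ge v(\theta)+\kappa/p^k.\tag{6}$$

We claim that every β of degree n<q satisfies

$$v(\theta-\beta)<v(\theta)+\eta v(p).\tag{7}$$

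Suppose not. Then v(β/θ−1) ≥ ηv(p), so $v(\beta^q/a-1)\ge\eta v(p)$. The same inequality holds for every conjugate of β. Taking norms, with $b=N_{K(\beta)/K}(\beta)$, we get

$$b^q/a^n\in U(\eta v(p)).$$

Write $n=p^jn'$ with p∤n′. Then j≤k. By (5),

$$b^{q/p^j}/a^{n'}\in U(\eta v(p)/p^j)\subseteq U(\eta v(p)/q).$$

Since p divides $q/p^j$, this shows that $a^{n'}\in H$. The group $K^\times/H$ is killed by p, so a∈H. This contradiction proves (7).

By (6) and (7), every β of degree at most d satisfies

$$v(\theta-\beta)<\Delta(\theta)-\Big(\frac1{p^k(p-1)}-\eta\Big)v(p).$$

Thus $c_d(K)\ge 1/(p^k(p-1))-\eta$. Letting η tend to 0 completes this case.

### The case where K is semitame

It suffices to prove that $c_1(K)=0$. Fix j≥1, and put $q=p^j$ and δ=pκ/q.

*Claim. If $\theta\in\bar K\setminus K$ and Δ(θ)−v(θ) ≥ δ, then some b∈K satisfies v(θ−b) ≥ v(θ)+v(p)/q.*

If v(x−1) ≥ γ with 0<γ≤κ, the binomial theorem gives

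$$v(x^p-1)\ge\min\{p\gamma,\ v(p)+\gamma\}=p\gamma.$$

Start with x=σθ/θ and apply this j times, with $\gamma=\delta,p\delta,\dots,p^{j-1}\delta=\kappa$. We obtain

$$v(\sigma\theta^q-\theta^q)\ge v(\theta^q)+p\kappa\qquad\text{for all }\sigma\in G_K.$$

By Theorem A, some a∈K satisfies

$$v(\theta^q-a)\ge v(\theta^q)+(p-1)\kappa=v(\theta^q)+v(p).$$

In particular a≠0. Iterating Lemma 3(2), write $a=b^qu$ with $b\in K^\times$ and u∈U(v(p)). Then $v((b/\theta)^q-1)\ge v(p)$, and (5) proves the claim.

Now let $\theta\in\bar K\setminus K$ be arbitrary. For a∈K put ℓ(a)=Δ(θ)−v(θ−a). Theorem A provides an a with ℓ(a) ≤ κ. Whenever ℓ(a) ≥ δ, the claim applies to θ−a, since Δ(θ−a)=Δ(θ). It gives b∈K with

$$\ell(a+b)\le\ell(a)-v(p)/q.$$

After at most q such steps we reach an a with ℓ(a)<δ. Therefore $c_1(K)\le p/(p^j(p-1))$ for every j, and $c_1(K)=0$. This proves Theorem B. ∎

## 5. Consequences

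### 5.1 Okutsu sequences and the geometry of the conjugates

For $\theta\in\bar K$ and ρ∈Γ, define

$$m_\theta(\rho)=\min\{\deg\beta:\ v(\theta-\beta)\ge\rho\}.$$

This function records the degrees and distances in an Okutsu sequence $[A_0,\dots,A_r=\{\theta\}]$ of θ, in the sense of [Na, Definition 3.1]. Its value at ρ is the degree of the first $A_i$ containing an α with v(θ−α) ≥ ρ.

Let $\nu_\theta(\rho)$ be the number of $G_K$-conjugates of the disc $D=\{x\in\bar K:v(x-\theta)\ge\rho\}$. This number depends only on the mutual distances between the conjugates of θ.

For tame θ, [Na, Theorem 4.5] says that $m_\theta=\nu_\theta$. In general the two functions agree up to a shift by κ, whatever the depth or the defect of θ.

**Corollary 4.** *For all θ, ρ and k≥0,*

$$\nu_\theta(\rho)\ \le\ m_\theta(\rho)\ \le\ p^k\,\nu_\theta(\rho+\kappa/p^k).$$

*Proof.* An automorphism that fixes a point β∈D stabilizes D. Hence $\nu_\theta(\rho)\le\deg\beta$, which gives the first inequality.

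Put $\rho'=\rho+\kappa/p^k$. The stabilizer of the disc {x : v(x−θ) ≥ ρ′} is an open subgroup of $G_K$ of index $\nu_\theta(\rho')$. Its fixed field K′ is Henselian. Theorem A over K′ gives β with $[K'(\beta):K']\le p^k$ and v(θ−β) ≥ ρ. Then $\deg\beta\le p^k\nu_\theta(\rho')$. ∎

### 5.2 Matrices

For a matrix X, let v(X) be the least value of its entries.

**Corollary 5.** *Let ρ>κ, and let $B\in GL_n(\bar K)$ satisfy $v(B^{-1}\sigma(B)-1)\ge\rho$ for all $\sigma\in G_K$. Then some $C\in GL_n(K)$ satisfies*

$$v(B^{-1}C-1)\ge\rho-\kappa.$$

*Proof.* Write $\mathcal O=\mathcal O_{\bar K}$ and $I=\{x\in\bar K:v(x)\ge\rho\}$. We first prove the following statement by induction on n.

(∗) *Let F be a K-vector space and $e_1,\dots,e_n$ a basis of $F\otimes_K\bar K$. Put $\Lambda=\bigoplus\mathcal Oe_i$. If $\sigma e_i-e_i\in I\Lambda$ for all i and σ, then Λ has a basis contained in F.*

The case n=0 is trivial. For n≥1, choose a nonzero linear form φ:F→K and extend it $\bar K$-linearly. Put $y_i=\varphi(e_i)$, numbered so that $v(y_1)$ is least. Then $\sigma y_i-y_i\in Iy_1$.

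By Theorem A, some a∈K satisfies

$$v(y_1-a)\ge v(y_1)+\rho-\kappa>v(y_1).$$

After dividing φ by a, we may assume that $y_1$ is a unit. All $y_i$ then lie in $\mathcal O$ and are invariant modulo I.

The vectors $e_1'=e_1/y_1$ and $e_i'=e_i-y_ie_1'$, for i≥2, form a basis of Λ and are invariant modulo IΛ. The vectors $e'_2,\dots,e'_n$ form a basis of Λ′=Λ∩ker φ. Each $\varphi(e_i')$ equals 0 or 1, so

$$\sigma e_i'-e_i'\in I\Lambda\cap\ker\varphi=I\Lambda'\qquad(1\le i\le n).$$

By induction, Λ′ has a basis $b_2,\dots,b_n$ contained in F. Choose b∈F with φ(b)=1, and write $e_1'=b+\sum_{i\ge2}x_ib_i$. Then $\sigma x_i-x_i\in I$. Theorem A gives $a_i\in K$ with $x_i-a_i\in\mathcal O$. The vector $b_1=b+\sum a_ib_i$ lies in F and in $e_1'+\Lambda'$. This proves (∗).

Apply (∗) to the columns of B. We get $C_0\in GL_n(K)$ such that $B_1=C_0^{-1}B$ lies in $GL_n(\mathcal O)$. Since $B_1^{-1}\sigma(B_1)=B^{-1}\sigma(B)$, we have $v(\sigma B_1-B_1)\ge\rho$.

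Theorem A, applied to each entry, gives a matrix $C_1$ over K with $v(C_1-B_1)\ge\rho-\kappa>0$. This matrix is invertible, and $C=C_0C_1$ has the required property. ∎

Statement (∗) fails for ρ=κ: take $K=F=\mathbb Q_p$ and $e_1=p^{1/p}$.

### 5.3 Integral Galois cohomology

**Corollary 6.** *For every finite Galois extension L/K, the module $H^1(\operatorname{Gal}(L/K),\mathcal O_L)$ is killed by every x∈K with v(x) ≥ κ. In particular it is killed by p. The same holds for $H^1(G_K,\mathcal O_{\bar K})$ with discrete coefficients.*

*Proof.* By the additive form of Hilbert's Theorem 90, a cocycle with values in $\mathcal O_L$ has the form σ↦σθ−θ with θ∈L. Theorem A with ρ=0 gives a∈K with v(θ−a) ≥ −κ. Then x times the cocycle is the coboundary of $x(\theta-a)\in\mathcal O_L$. The last assertion follows by passing to the direct limit over L. ∎

Corollary 6 allows imperfect residue fields, so it applies at every height-one prime of a ring of higher dimension.

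**Corollary 7.** *Let A be a regular Noetherian domain whose fraction field F has characteristic 0. Let B be its integral closure in a finite Galois extension L/F with group G. Then H¹(G,B) is killed by the product r of the distinct primes dividing |G|.*

*Proof.* Write a cocycle with values in B as σ↦σθ−θ, with θ∈L. We must show that rθ∈B+F.

Let 𝔭 be a height-one prime of A, and let w be a place of L above it, with decomposition group $G_w$. Flat base change and Shapiro's lemma give

$$H^1(G,B_{\mathfrak p})\otimes_{A_{\mathfrak p}}\widehat{A_{\mathfrak p}}\cong H^1(G_w,\mathcal O_{L_w}).$$

If |G| is invertible in $A_{\mathfrak p}$, this module vanishes. Otherwise the residue characteristic divides r, and Corollary 6 shows that r kills the module. In both cases $r\theta\in B_{\mathfrak p}+F$.

The A-module M=B/A is finite and torsion-free, and it embeds in L/F. We check that $M_{\mathfrak p}$ has depth at least 2 at every prime 𝔭 of height at least 2. Since B is normal, $B_{\mathfrak p}$ has depth at least 2 at such a prime.

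- In height 2, $B_{\mathfrak p}$ is free by the Auslander–Buchsbaum formula, and 1 is part of a basis. So $M_{\mathfrak p}$ is free.
- In height at least 3, the depth lemma gives $\operatorname{depth}M_{\mathfrak p}\ge\min\{\operatorname{depth}B_{\mathfrak p},\ \operatorname{depth}A_{\mathfrak p}-1\}\ge2$.

Hence M is reflexive [BH, Proposition 1.4.1]. It is therefore the intersection in L/F of its localizations at height-one primes [Bo, VII §4.2]. The class of rθ lies in all of these localizations, so it lies in M. ∎

Regularity cannot be weakened to normality. Let $G=S_n$ act on $B=\mathbb Z[x_i-x_j:1\le i,j\le n]$, and let $A=B^G$. Suppose that m times the cocycle $\sigma\mapsto x_{\sigma(1)}-x_1$ is a coboundary. Then $mx_1-\ell$ is symmetric for some integral linear form ℓ whose coefficients sum to 0, which forces n to divide m. For n=4, no squarefree integer kills this class.
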